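\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\om{\omega}
\def\one{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title{Long range scattering through caustics\\ for lattice Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove modified scattering for the Hartree equation with Coulomb interaction on $\Z^d$, $d\ge3$, for all data that are small in $\ell^1$. The result holds for the nearest neighbour Laplacian, where we also obtain the linear decay rate $t^{-d/3}$, and for almost every hopping of a given finite range at least six. Every lattice dispersion relation has caustics, and the data are not required to avoid them.
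\end{abstract}

\section{Introduction}

A wave that disperses under its own Coulomb field never becomes free. The potential decays like $1/t$ and leaves a logarithmic correction in the phase. For the Hartree equation on $\R^d$ this is well understood. Modified wave operators were constructed by Ginibre and Ozawa \cite{GO}. The asymptotics of small solutions of the Cauchy problem were found by Hayashi and Naumkin \cite{HN}, and other proofs are given in \cite{KP,PX}. There are extensions to semi-relativistic, fractional and Dirac dispersion \cite{Pu,CHY,LY} and to states of infinite rank \cite{NY}. Xie \cite{Xie} recently obtained $L^2$ asymptotics for large data in the repulsive case.

In these works the Hessian of the dispersion relation is nondegenerate at every nonzero frequency. This cannot happen for a particle in a crystal. Its group velocity is a map from a torus to $\R^d$, so it has critical points. Waves accumulate on the corresponding caustics, where they decay slowly, and the limiting distribution of charge is singular there.

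On the lattice, decay of small solutions is known for local nonlinearities of high enough degree \cite{SK,MP}, and modified wave operators are known for linear equations with a given long range potential \cite{Na}. In a linear problem the critical frequencies can be removed by a density argument. In a nonlinear one they contribute to the potential felt by the whole solution. Modified scattering in the presence of a caustic is known for the modified KdV equation, see \cite{GPR} and its references, but there the nonlinearity vanishes at the critical frequency. To our knowledge, the long time behaviour of small solutions of the Coulomb Hartree equation was not known on any lattice. We determine it in dimensions $d\ge3$, for the standard Laplacian and for generic dispersion relations.

\medskip\noindent
{\bf Notations}: We write $\|\cdot\|_p$ for the norm of $\ell^p(\Z^d)$, $\one_a$ for the indicator of $a\in\Z^d$, $\tau_ng=g(\cdot+n)$, and $\jb{x}=(1+|x|^2)^{1/2}$. The torus $\T^d=(\R/2\pi\Z)^d$ has total measure one, and
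\[
\widehat g(\xi)=\sum_{x\in\Z^d}e^{-ix\cdot\xi}g(x).
\]
The Fourier multiplier with symbol $m$ is $m(D)$, and $\check m$ is its kernel. If $K$ is a function on $\R^d$, the convolution $(K*g)(x)=\sum_{y\in\Z^d}K(x-y)g(y)$ is defined for all $x\in\R^d$.

\subsection{The problem}

We study
\begin{equation}\label{eq}
i\partial_tu=\om(D)u+Vu,\qquad V=K*|u|^2,\qquad u(0)=u_0,
\end{equation}
on $\R\times\Z^d$. The dispersion relation $\om$ is a real trigonometric polynomial. The main example is the discrete Laplacian,
\begin{equation}\label{lap}
\om(\xi)=\sum_{j=1}^d(2-2\cos\xi_j).
\end{equation}
The interaction is a real function $K\in C^\infty(\R^d)$ such that, for some $\lambda\in\R$,
\begin{equation}\label{K}
|\nabla^lK(x)|\le C_l\jb{x}^{-1-l}\quad(l\ge0),\qquad K(x)=\frac{\lambda}{|x|}+O(|x|^{-2})\quad(|x|\ge1).
\end{equation}
This covers $\lambda/|x|$ on $\Z^d\setminus\{0\}$ with any on-site value $K(0)$. It also covers the Green function of $\Z^3$, and hence the discrete Schr\"odinger--Poisson system.\footnote{The Green function is the restriction to $\Z^3$ of $(2\pi)^{-3}\int_{\R^3}e^{ix\cdot\xi}\chi(\xi)\om(\xi)^{-1}d\xi$, where $\chi\in C_c^\infty((-2\pi,2\pi)^3)$ is even and its $2\pi\Z^3$ translates sum to one. At the origin $1/\om$ is a symbol of order $-2$, and $1/\om-|\xi|^{-2}$ is a symbol of order $0$. This gives \eqref{K} with $\lambda=1/(4\pi)$.}

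Let $U(t)=e^{-it\om(D)}$ and $G_t=U(t)\one_0$. For \eqref{lap} on $\Z^3$, $\|G_t\|_\infty$ decays like $t^{-1}$ instead of $t^{-3/2}$. The usual interpolation bound $\|V\|_\infty\lesssim\|u\|_2^{4/3}\|u\|_\infty^{2/3}$ therefore gives only $t^{-2/3}$. Moreover, a ball of radius $\delta$ in velocity space can carry mass $\delta^{3/2}$ instead of $\delta^3$. This limits the regularity of the phase correction, and with it the weights that can be propagated.

\subsection{Main ideas in the proof}

As in \cite{HN}, we let a norm of the profile $f(t)=U(-t)u(t)$ grow slowly and show that $\widehat f$ stays bounded. As in the work of Kato and Pusateri \cite{KP}, see also \cite{Pu}, the phase correction is obtained by expanding the oscillatory integral for $\partial_t\widehat f$. Three further steps deal with the caustics.

First, we work in $\ell^1$ and split $K$ into pieces of size $1/R$ living at distances $R$. We show that the piece at a scale $R\le t$ acts on the profile with norm at most
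\[
Ct^{-1}(R/t)^c\|f\|_1^2,\qquad c>0.
\]
In $\ell^1$ it is enough to test this on point masses. For \eqref{lap} the estimate then factors into one dimensional estimates. For general $\om$ it follows from the decay of $\|G_t\|_6$, which we prove by averaging over the hopping coefficients. The average is a real mean value of Vinogradov type, as in Tarry's problem \cite{ACK}.

Second, this bound cannot be used directly in Gronwall's inequality, because $\|f\|_1$ grows. However, the charge density at time $t$, seen at resolution $R=\delta t$, is already determined up to a small error by the profile at time $\delta^{-A}$, for a fixed $A$. The growth accumulated by that time is a small power of $1/\delta$, and the gain $\delta^c$ absorbs it.

Third, once $V$ is under control, we regard \eqref{eq} as a linear equation and evolve each point mass of $u_0$ separately, with a weight centred at its own site. This is why the data need no weight.

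\subsection{Reformulation of \eqref{eq} and statement of results}

Since $K$ is real and bounded, \eqref{eq} is an ordinary differential equation in $\ell^2$ which conserves $\|u\|_2$. Its solutions are global, and $\|V\|_\infty\le\|K\|_\infty\|u_0\|_2^2$. They remain in $\ell^1$, with or without a polynomial weight, if they start there. The profile solves
\begin{equation}\label{prof}
i\partial_tf=N(t)f,\qquad N(t)=U(-t)V(t)U(t).
\end{equation}
We call $\om$ {\it separable} if $\om(\xi)=\sum_j\om_j(\xi_j)$ and all zeros of each $\om_j''$ are simple. This holds for \eqref{lap}. We also consider the condition
\begin{equation}\label{six}
\|G_t\|_6^6\lesssim t^{-\beta}\quad(t\ge1)\qquad\text{for some }\beta>\tfrac{3d}2+1.
\end{equation}

\begin{theo}\label{main}
Let $d\ge3$, let $K$ satisfy \eqref{K}, and assume that $\om$ is separable or satisfies \eqref{six}. There are $\e_0,C>0$ such that, if $\e:=\|u_0\|_1\le\e_0$, then for $t\ge1$
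\begin{equation}\label{bounds}
\|V(t)\|_{L^\infty(\R^d)}\le C\e^2t^{-1},\qquad\|\widehat f(t)\|_{L^\infty}\le C\e,\qquad\|f(t)\|_1\le C\e t^{C\e^2}.
\end{equation}
There is $W\in C(\T^d)$ such that, as $t\to\infty$, uniformly in $\xi\in\T^d$ and $v\in\R^d$,
\begin{align}
\label{scat}
\exp\Big(i\int_0^tV(s,s\nabla\om(\xi))\,ds\Big)\widehat f(t,\xi)&\longrightarrow W(\xi),\\
\label{pot}
tV(t,tv)&\longrightarrow V_\infty(v):=\lambda\int_{\T^d}\frac{|W(\sigma)|^2}{|v-\nabla\om(\sigma)|}\,d\sigma.
\end{align}
If also $\jb{x}^pu_0\in\ell^1$ for some $p>0$, there are $p'>0$ and $W_+\in C(\T^d)$, with $|W_+|=|W|$, such that uniformly in $\xi$
\begin{equation}\label{log}
\widehat u(t,\xi)=\exp\big(-it\om(\xi)-iV_\infty(\nabla\om(\xi))\log t\big)W_+(\xi)+O(t^{-p'}).
\end{equation}
In the separable case, with no weight on the data,
\begin{equation}\label{decay}
\|u(t)\|_\infty\le C\e t^{-d/3}.
\end{equation}
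\end{theo}

\begin{theo}\label{generic}
Let $d\ge3$, let $\om_0$ be any real trigonometric polynomial, and put $\Lambda=\{n\in\Z^d:\sum_j|n_j|\le6\}$. For Lebesgue almost every $b\in\R^\Lambda$, the dispersion relation
\[
\om(\xi)=\om_0(\xi)+\sum_{n\in\Lambda}b_n\cos(n\cdot\xi)
\]
satisfies $\|G_t\|_6^6\lesssim t^{-\beta}$ for every $\beta<2d-\frac13$. In particular it satisfies \eqref{six}.
\end{theo}

\noindent{\bf Remarks}.
\begin{enumerate}
\item If $\lambda\neq0$ and $u_0\ne0$, ordinary scattering fails. Indeed, convergence of $f$ in $\ell^2$ would give $e^{iV_\infty(\nabla\om)\log L}W=W$ for every $L>1$, by \eqref{scat} and \eqref{pot}. But $\|W\|_{L^2}=\|u_0\|_2$, and $V_\infty$ vanishes nowhere.
\item The rate in \eqref{decay} is that of the linear equation \cite{SK}. In all cases, \eqref{bounds} gives $\|u(t)\|_p\lesssim\e t^{C\e^2}\|G_t\|_p$ for $1\le p\le\infty$.
\item The Laplacian on $\Z^3$ does not satisfy \eqref{six}, since $\|G_t\|_6^6\sim t^{-5}$. This is the reason for treating the two cases separately.
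\item The restriction $d\ge3$ cannot be dropped: the first bound in \eqref{bounds} is false on the square lattice, by proposition \ref{prosep}. We do not determine the long time behaviour in dimension two.
\end{enumerate}

Both cases of theorem \ref{main} rest on one property of the linear flow. For $k\in C_c^\infty(\R^d)$, let
\[
\mathcal T[g_1,g_2,g_3]=U(-t)\Big(\big[k(\cdot/R)*\big(U(t)g_1\,\overline{U(t)g_2}\big)\big]\,U(t)g_3\Big).
\]

\begin{defin}
We say that $\om$ has property $(T_\alpha)$ if for every $L$ there are $C,n$ such that
\begin{equation}\label{T}
\|\mathcal T[g_1,g_2,g_3]\|_1\le C\|k\|_{C^n}(R/t)^\alpha\|g_1\|_1\|g_2\|_1\|g_3\|_1
\end{equation}
whenever $1\le R\le t$ and $k$ is supported in $\{|y|\le L\}$.
\end{defin}

By linearity and translation invariance, it suffices to check \eqref{T} for $\mathcal T[\one_a,\one_{a'},\one_0]$, uniformly in $a,a'$. Throughout the paper we write
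\[
\delta=R/t.
\]
Theorem \ref{main} follows from the next three propositions.

\begin{pro}\label{prononlin}
If $\om$ has property $(T_\alpha)$ for some $\alpha>1$, then \eqref{bounds}--\eqref{log} hold as stated in theorem \ref{main}.
\end{pro}

\begin{pro}\label{prosep}
Let $\om$ be separable. Then $(T_\alpha)$ holds for all $\alpha<d/2$. If $d\ge3$, small solutions satisfy \eqref{decay}. If $d=2$, $\lambda\ne0$ and $u_0=\e\one_0$, then $\e^{-2}\sup_{t\ge1}t\|V(t)\|_{L^\infty}\to\infty$ as $\e\to0$.
\end{pro}

\begin{pro}\label{prosix}
If $\|G_t\|_6^6\lesssim t^{-\beta}$ for some $\beta\le2d$, then $(T_\alpha)$ holds with $\alpha=\beta-3d/2$.
\end{pro}

They are proved in sections \ref{secnonlin}, \ref{secsep} and \ref{secsix}, and theorem \ref{generic} is proved in section \ref{secgen}. We will use the following facts about the linear group.

\begin{lem}\label{lin}
{\rm(i)} For $\theta\in\R^d$ let $M(t,\theta)=U(-t)e^{i\theta\cdot x}U(t)$. Then
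\begin{equation}\label{Mhat}
\widehat{M(t,\theta)g}\,(\xi)=e^{it(\om(\xi)-\om(\xi-\theta))}\widehat g(\xi-\theta),
\end{equation}
and $M(t,\theta)=e^{i\theta\cdot x}m(D)$ with $\sum_z(1+|z|)|\check m(z)|\lesssim\jb{t\theta}^{d+2}$.

{\rm(ii)} As $t\to\infty$, the probability measure with mass $|G_t(x)|^2$ at each point $x/t$ converges weakly to the image of $d\xi$ under $\nabla\om$.

{\rm(iii)} Let $J_j=U(t)x_jU(-t)=x_j-t\partial_j\om(D)$. For $S\ge1$ and $y\in\R^d$,
\begin{equation}\label{CS}
\|U(-t)F\|_1\lesssim S^{d/2}\Big(\|F\|_2+S^{-d}\sum_j\|(J_j-y_j)^dF\|_2\Big).
\end{equation}
\end{lem}

\begin{proof}
In (i) the symbol is $m=e^{it(\om(\cdot+\theta)-\om)}$, and $|\check m(z)|\lesssim\jb{z}^{-d-2}\|m\|_{C^{d+2}}$. In (ii) the characteristic function is $\jb{M(t,\eta/t)\one_0,\one_0}$, which tends to $\int e^{i\eta\cdot\nabla\om}d\xi$ by \eqref{Mhat}. Part (iii) is the Cauchy--Schwarz inequality with the weight $(1+|x-y|/S)^d$.
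\end{proof}

\section{Proof of proposition \ref{prononlin}}\label{secnonlin}

Lowering $\alpha$, we may write $\alpha=1+2c$ with $0<c\le\frac14$. Fix $\kappa\in(0,\frac12]$ so small that
\begin{equation}\label{kappa}
\alpha(1-\kappa)-(d+2)\kappa\ge1+c.
\end{equation}
For $h$ on $\Z^d$ and $F$ on $\R^d$, define
\[
\|h\|_{[a]}=\sum_x(1+|x-a|)^\kappa|h(x)|,\qquad
\|F\|_{(t)}=\|F\|_{L^\infty(\R^d)}+\sup_a\|U(-t)FU(t)\one_a\|_{[a]}.
\]
The weight is submultiplicative. Hence $U(-t)FU(t)$ has operator norm at most $\|F\|_{(t)}$, both for $\|\cdot\|_1$ and for every $\|\cdot\|_{[a]}$. By lemma \ref{lin}(i),
\begin{equation}\label{plane}
\|e^{i\theta\cdot x}\|_{(t)}\lesssim\jb{t\theta}^{d+2}.
\end{equation}

Using a dyadic partition of unity, write
\[
K=\sum_{R=1,2,4,\dots}K_R,\qquad K_R(x)=R^{-1}k_R(x/R),\qquad k_R(y)=\int_{\R^d}\widetilde k_R(\eta)e^{i\eta\cdot y}d\eta.
\]
By \eqref{K}, the $k_R$ form a bounded set of smooth functions supported in $\{|y|\le2\}$, so the $\widetilde k_R$ decay rapidly, uniformly in $R$. Put $V_R[g](t)=K_R*|U(t)g|^2$. Then
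\begin{equation}\label{rep}
V_R[g](t,x)=\frac1R\int\widetilde k_R(\eta)\,P_g(t,\eta/R)\,e^{i\eta\cdot x/R}d\eta,\qquad P_g(t,\theta)=\jb{M(t,-\theta)g,g},
\end{equation}
and $|P_g|\le\|g\|_2^2$. We abbreviate $V_R(t)=V_R[f(t)](t)$, so that $V=\sum_RV_R$.

\medskip\noindent{\it Estimates at fixed time}:
We claim that for $t\ge1$
\begin{align}
\label{fixed}
\|V_R[g](t)\|_{(t)}&\lesssim t^{-1}\min(\delta^c,\delta^{-1})\|g\|_1^2,\\
\label{grad}
\sum_R\|\nabla V_R[g](t)\|_{L^\infty}&\lesssim t^{-1-2c}\|g\|_1^2.
\end{align}
Take $k\ge0$ equal to one on $\{|y|\le2+\sqrt d\}$. The operator $\mathcal T[g,g,\cdot]$ is self-adjoint, so by Schur's test its norm on $\ell^2$ is at most its norm on $\ell^1$. It is also unitarily equivalent to multiplication by $k(\cdot/R)*|U(t)g|^2$. Therefore \eqref{T} gives
\begin{equation}\label{mass}
\sup_{x\in\R^d}\sum_{|y-x|\le2R}|U(t)g(y)|^2\lesssim\min(1,\delta)^\alpha\|g\|_1^2\qquad(R\ge1),
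\end{equation}
the case $R\ge t$ being trivial. It follows that $|\nabla^lV_R[g]|\lesssim R^{-1-l}\min(1,\delta)^\alpha\|g\|_1^2$ for $l=0,1$. Since $\alpha<2$, this proves \eqref{grad} and the $L^\infty$ part of \eqref{fixed}.

For the other part, let $h=U(-t)V_R[g](t)U(t)\one_a$. By \eqref{rep} and lemma \ref{lin}(i),
\[
\sum_x(1+|x-a|)|h(x)|\lesssim R^{-1}\jb{1/\delta}^{d+2}\|g\|_1^2.
\]
This suffices if $R\ge t$. If $R\le t$, then also $\|h\|_1\lesssim R^{-1}\delta^\alpha\|g\|_1^2$ by \eqref{T}. H\"older's inequality and \eqref{kappa} give $\|h\|_{[a]}\lesssim R^{-1}\delta^{1+c}\|g\|_1^2$, which is \eqref{fixed}.

Taking $g=\one_0$ in \eqref{mass} and letting $t\to\infty$ with $\delta$ fixed, we also obtain from lemma \ref{lin}(ii)
\begin{equation}\label{frost}
\sup_v\big|\{\sigma:|\nabla\om(\sigma)-v|\le\delta\}\big|\lesssim\delta^\alpha.
\end{equation}

\medskip\noindent{\it Freezing the density}:
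Set $A=(2d+6)/c$ and $\nu=c/(4A)$. For $0\le t\le1$ we have $\|V(t)\|_{(t)}\lesssim\e^2$, so $\|f(1)\|_1\le2\e$ if $\e$ is small. Assume that
\begin{equation}\label{boot}
\|f(t)\|_1\le4\e t^\nu\qquad(1\le t\le T).
\end{equation}
All constants below are independent of $T$ and $\e$. Since $2\nu\le c$, \eqref{grad} gives
\begin{equation}\label{force}
\|\nabla V(s)\|_{L^\infty}\lesssim\e^2s^{-1-c}\qquad(1\le s\le T).
\end{equation}
Fix $t\le T$ and let $1\le s\le t$. By \eqref{prof},
\[
\partial_sP_{f(s)}(t,\theta)=\big\langle i[V(s),M(t-s,-\theta)]u(s),u(s)\big\rangle.
\]
The kernel of $[V,m(D)]$ is $(V(x)-V(y))\check m(x-y)$. By lemma \ref{lin}(i), the commutator above therefore has norm at most $C\|\nabla V(s)\|_{L^\infty}\jb{t\theta}^{d+2}$ on $\ell^2$. Integrating from $s$ to $t$, we get
\[
|P_{f(t)}(t,\theta)-P_{f(s)}(t,\theta)|\lesssim\e^4s^{-c}\jb{t\theta}^{d+2}.
\]
With \eqref{rep} and \eqref{plane}, this gives for $R\le t$
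\begin{equation}\label{freeze}
\|V_R(t)-V_R[f(s)](t)\|_{(t)}\lesssim\e^4t^{-1}\delta^{-2d-5}s^{-c}.
\end{equation}

Choose $s=\min(t,\delta^{-A})$. The left side of \eqref{freeze} is then either zero or $O(\e^4t^{-1}\delta)$. On the other hand, by \eqref{fixed} and \eqref{boot},
\[
\|V_R[f(s)](t)\|_{(t)}\lesssim\e^2t^{-1}\delta^{c-2A\nu}=\e^2t^{-1}\delta^{c/2}.
\]
For $R\ge t$, we have $\|V_R(t)\|_{(t)}\lesssim\e^2/R$ by \eqref{rep}, \eqref{plane} and the conservation of $\|u\|_2$. Thus
\begin{equation}\label{key}
\|V_R(t)\|_{(t)}\lesssim\e^2t^{-1}\min(\delta^{c/2},\delta^{-1}),\qquad\|V(t)\|_{(t)}\le C_0\e^2t^{-1}.
\end{equation}
Gronwall's inequality in \eqref{prof} now gives $\|f(t)\|_1\le2\e t^{C_0\e^2}$. This improves \eqref{boot} when $C_0\e^2\le\nu$. By continuity, \eqref{force} and \eqref{key} hold for all times, and so do the first and third bounds in \eqref{bounds}.

\medskip\noindent{\it The phase correction}:
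Put $q=\kappa/4$ and $\gamma=cq/4$, and require also $C_0\e^2\le\gamma$. Let $h_a$ solve the linear equation
\[
i\partial_th_a=N(t)h_a,\qquad h_a(0)=\one_a.
\]
Then $f=\sum_au_0(a)h_a$. By \eqref{key}, uniformly in $a$,
\begin{equation}\label{ha}
\|h_a(t)\|_{[a]}\lesssim t^\gamma\qquad(t\ge1).
\end{equation}
Hence $e^{ia\cdot\xi}\widehat h_a$ has $C^\kappa$ norm $O(t^\gamma)$. Expanding the phase in \eqref{Mhat}, we find
\[
\big|\widehat{M(t,\theta)h_a}-e^{i\theta\cdot(a+t\nabla\om)}\widehat h_a\big|\lesssim(t|\theta|^2+|\theta|^\kappa)t^\gamma.
\]
If $R\ge t^{1-q}$, then $tR^{-2}+R^{-\kappa}\lesssim t^{-2q}$, and so
\begin{equation}\label{expand}
\big|\widehat{M(t,\eta/R)h_a}-e^{i\eta\cdot(a+t\nabla\om)/R}\,\widehat h_a\big|\lesssim\jb{\eta}^2t^{\gamma-2q}.
\end{equation}

Consider the difference between the Fourier transform of $U(-t)V_R(t)U(t)h_a$ and $V_R(t,a+t\nabla\om)\widehat h_a$. For $R\ge t^{1-q}$ it is $O(\e^2R^{-1}t^{\gamma-2q})$, by \eqref{rep} and \eqref{expand}. These terms sum to $O(\e^2t^{-1-q+\gamma})$. For $R<t^{1-q}$ we bound both expressions separately, using \eqref{key} and \eqref{ha}. These terms sum to $O(\e^2t^{-1-cq/2+\gamma})$. Therefore
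\begin{equation}\label{ode}
i\partial_t\widehat h_a(t,\xi)=V(t,a+t\nabla\om(\xi))\,\widehat h_a(t,\xi)+O(\e^2t^{-1-\gamma}),
\end{equation}
uniformly in $a$ and $\xi$.

Let $\Theta_a(t,\xi)=\int_0^tV(s,a+s\nabla\om(\xi))\,ds$, which is real. By \eqref{ode},
\begin{equation}\label{hinf}
\|\widehat h_a(t)\|_{L^\infty}\lesssim1,
\end{equation}
and $e^{i\Theta_a}\widehat h_a$ converges uniformly with error $O(t^{-\gamma})$. By \eqref{force}, $\Theta_a-\Theta_0$ converges uniformly with error $O(|a|t^{-c})$. Summing against $u_0(a)$ gives the second bound in \eqref{bounds}. It also gives a continuous $W$ with
\begin{equation}\label{rate}
\|e^{i\Theta_0(t)}\widehat f(t)-W\|_{L^\infty}\lesssim\e\,r(t),\qquad
r(t):=t^{-\gamma}+\frac1\e\sum_a|u_0(a)|\min(1,|a|t^{-c}).
\end{equation}
By dominated convergence $r(t)\to0$. This proves \eqref{scat}.

\medskip\noindent{\it Asymptotics of the potential}:
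Let $R\ge t^{1-q}$, so in particular $R\ge t^c$. We sum \eqref{expand} against $u_0(a)$, and use \eqref{hinf}, \eqref{rate} and
$|e^{i\eta\cdot a/R}-1|\lesssim\jb{\eta}\min(1,|a|t^{-c})$. The result is
\[
P_{f(t)}(t,\eta/R)=\int e^{-it\eta\cdot\nabla\om(\sigma)/R}|W(\sigma)|^2d\sigma+O\big(\e^2\jb{\eta}^2r(t)\big).
\]
By \eqref{rep},
\[
V_R(t,tv)=\int K_R\big(t(v-\nabla\om(\sigma))\big)|W(\sigma)|^2d\sigma+O\big(\e^2R^{-1}r(t)\big).
\]
Put $\delta_0=r(t)^{1/2}$, which is at least $t^{-q}$. We sum this formula over $R\ge\delta_0t$, and use \eqref{key} for the remaining $R$. For large $t$, \eqref{K} gives
\[
\Big|t\sum_{R\ge\delta_0t}K_R(tz)-\frac\lambda{|z|}\Big|\lesssim\frac{\one_{\{|z|\le C\delta_0\}}}{|z|}+\frac1{t\delta_0^2}.
\]
Integrating the first term with the help of \eqref{frost}, we conclude that
\begin{equation}\label{potrate}
|tV(t,tv)-V_\infty(v)|\lesssim\e^2\Big(\frac{r(t)}{\delta_0}+\delta_0^{c/2}+\delta_0^{2c}+\frac1{t\delta_0^2}\Big)\lesssim\e^2r(t)^{c/4}.
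\end{equation}
This proves \eqref{pot}.

If $\jb{x}^pu_0\in\ell^1$, then $r(t)$ is bounded by a negative power of $t$. By \eqref{potrate}, $\Theta_0-V_\infty(\nabla\om)\log t$ then converges uniformly, at a power rate, to a real continuous function $\Theta_\infty$. Now \eqref{rate} gives \eqref{log} with $W_+=e^{-i\Theta_\infty}W$. \qed

\section{Proof of proposition \ref{prosep}}\label{secsep}

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}: if $l\ge2$ and $|\phi^{(l)}|\ge\mu$ on an interval $I$, then
\[
\Big|\int_Ie^{i\phi}\chi\Big|\le C_l\,\mu^{-1/l}\big(\|\chi\|_{L^\infty(I)}+\|\chi'\|_{L^1(I)}\big).
\]

\medskip\noindent{\it Decomposition in dimension one}:
Let $d=1$ and $1\le R\le t$. We will show that
\begin{equation}\label{oned}
\|\mathcal T[\one_a,\one_{a'},\one_0]\|_1\lesssim\|k\|_{C^2}\,\delta^{1/2}\log^3(2/\delta).
\end{equation}
Normalize $\|k\|_{C^2}=1$. Decompose $\T$ dyadically according to the distance from the zeros of $\om''$, stopping at distance $\delta^{1/2}$. This gives a smooth partition of unity with $O(\log(2/\delta))$ elements. Each element $\chi$ has a scale $\rho\in[\delta^{1/2},1]$ with the following properties:
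\begin{itemize}
\item $\chi$ is supported in an arc of length $O(\rho)$, with centre $\xi_\chi$, and $|\chi^{(l)}|\lesssim\rho^{-l}$;
\item $|\om''|\lesssim\rho$ on this arc, and either $\rho=\delta^{1/2}$ or $|\om''|\sim\rho$ on it.
\end{itemize}

We say that $g$ is a {\it $\rho$-packet} if
\[
\|g\|_2^2\lesssim\rho,\qquad\|g\|_{\ell^2(I)}^2\lesssim\delta/\rho\quad\text{for every interval $I$ of length $R$}.
\]
This notion is translation invariant. The function $g=\chi(D)G_t$ is a $\rho$-packet. The first bound is Plancherel's identity, and it implies the second when $\rho=\delta^{1/2}$. Otherwise the second follows from van der Corput's bound $|g|^2\lesssim(t\rho)^{-1}$. The argument uses only the support of $\chi$ and $|\chi|+\rho|\chi'|\lesssim1$. Hence
\begin{equation}\label{packets}
\rho Jg,\qquad\rho^{-1}\om''(D)g,\qquad\rho^{-2}\big(\om'(D)-\om'(\xi_\chi)\big)g,\qquad\rho^{-1}(\tau_1-e^{i\xi_\chi})g
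\end{equation}
are also $\rho$-packets. For the first one, note that $Jg=i\chi'(D)G_t$.

Let $g_i$ be $\rho_i$-packets, $i=1,2,3$, and from now on let $\rho=\max_i\rho_i$. Split $\Z$ into intervals $I$ of length $R$, and let $I^*$ be a fixed dilate of $I$. Then
\begin{equation}\label{three}
\big\|(\one_{\{|\cdot|\le CR\}}*|g_1g_2|)\,g_3\big\|_2^2\lesssim\sum_I\prod_{i=1}^3\|g_i\|^2_{\ell^2(I^*)}\lesssim\frac{\delta^2}\rho.
\end{equation}
In the last step we summed the factor with the smallest $\rho_i$ and bounded the other two by $\delta/\rho_i$.

Now choose three elements $\chi_i$ of the partition, with centres $\xi_i$, and set
\[
g_1=\chi_1(D)U(t)\one_a,\quad g_2=\chi_2(D)U(t)\one_{a'},\quad g_3=\chi_3(D)G_t,\quad B=k(\cdot/R)*(g_1\overline{g_2}).
\]
Let $E=\delta\rho^{-1/2}$ and $S=\rho/\delta=t\rho/R\ge1$. By \eqref{three}, $\|Bg_3\|_2\lesssim E$. We claim that, for a suitable $y\in\R$,
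\begin{equation}\label{spread}
\|(J-y)(Bg_3)\|_2\lesssim SE.
\end{equation}
Granting this, \eqref{CS} gives $\|U(-t)(Bg_3)\|_1\lesssim S^{1/2}E=\delta^{1/2}$. Summing over the triples $(\chi_1,\chi_2,\chi_3)$ then proves \eqref{oned}.

\medskip\noindent{\it Proof of \eqref{spread}}:
We have $J(Bg_3)=BJg_3-t[\om'(D),B]g_3$. By \eqref{packets} and \eqref{three}, the first term has norm $O(E/\rho_3)$. This is $O(SE)$, because $\rho_3\rho\ge\delta$. For the commutator there are two cases.

Suppose that $\rho R\ge1$. Write $\om'(D)$ as a finite sum $\sum_nc_n\tau_n$, so that $\sum_nnc_n\tau_n=-i\om''(D)$. Since $B$ is smooth on $\R$, Taylor's formula gives
\[
[\om'(D),B]g_3=-iB'\,\om''(D)g_3+\sum_nO\Big(\sup_{|z|\le C}|B''(\cdot+z)|\Big)\tau_ng_3,
\]
again with a finite sum. Each derivative of $B$ falls on $k(\cdot/R)$ and gains $1/R$. By \eqref{packets} and \eqref{three}, the commutator has norm $O((\rho/R+R^{-2})E)=O(\rho E/R)$. This proves \eqref{spread} with $y=0$.

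Suppose that $\rho R<1$. Let $\theta\in[-\pi,\pi]$ be congruent to $\xi_1-\xi_2$. We use the identities
\begin{gather*}
(1-e^{i\theta})B=(1-\tau_1)B+(\tau_1-e^{i\theta})B,\\
(\tau_1-e^{i\theta})(g_1\overline{g_2})=\big((\tau_1-e^{i\xi_1})g_1\big)\,\overline{\tau_1g_2}+e^{i\xi_1}g_1\,\overline{(\tau_1-e^{i\xi_2})g_2}.
\end{gather*}
Together with \eqref{packets} and \eqref{three}, they give
\begin{equation}\label{theta}
|\theta|\,\|Bg_3\|_2\lesssim(R^{-1}+\rho)E\lesssim E/R.
\end{equation}
Next, write
\begin{align*}
[\om'(D),B]g_3={}&\big(\om'(\xi_3+\theta)-\om'(\xi_3)\big)Bg_3\\
&+\big(\om'(D)-\om'(\xi_3+\theta)\big)(Bg_3)-B\big(\om'(D)-\om'(\xi_3)\big)g_3.
\end{align*}
The first term is cancelled by the choice $y=-t(\om'(\xi_3+\theta)-\om'(\xi_3))$. The Fourier transform of $Bg_3$ is supported within $O(\rho)$ of $\xi_3+\theta$, where $|\om''|\lesssim\rho+|\theta|$. By \eqref{theta}, the second term thus has norm
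\[
O\big(\rho(\rho+|\theta|)\|Bg_3\|_2\big)=O(\rho E/R).
\]
The third has norm $O(\rho^2E)=O(\rho E/R)$, by \eqref{packets} and \eqref{three}. This proves \eqref{spread}.

\medskip\noindent{\it Property $(T_\alpha)$ in dimension $d$}:
Let $k$ be supported in $\{|y|\le L\}$, and let $\psi\in C_c^\infty((-2L,2L))$ equal one on $[-L,L]$. A Fourier series expansion gives
\[
k(y)=\sum_{n\in\Z^d}c_n\prod_{j=1}^d\psi(y_j)e^{i\pi n_jy_j/(2L)},\qquad\sum_n\jb{n}^{2d}|c_n|\lesssim\|k\|_{C^{3d+1}}.
\]
For each term of this series, $\mathcal T[\one_a,\one_{a'},\one_0]$ is a tensor product of one dimensional expressions, and its $\ell^1$ norm is the product of their norms. By \eqref{oned},
\[
\|\mathcal T[\one_a,\one_{a'},\one_0]\|_1\lesssim\|k\|_{C^{3d+1}}\,\delta^{d/2}\log^{3d}(2/\delta).
\]
Hence $(T_\alpha)$ holds for every $\alpha<d/2$.

\medskip\noindent{\it $\ell^\infty$ decay estimate}:
Consider first one factor of $G_t$. Let $\rho$ be a small constant multiple of $t^{-1/9}$. For each zero $\xi_0$ of $\om''$, let $G_t^{\xi_0}$ be $G_t$ smoothly localized in frequency to $|\xi-\xi_0|\lesssim\rho$. Van der Corput's lemma with $l=3$ gives
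\[
|G_t^{\xi_0}(x)|\lesssim t^{-1/3},\qquad
|G_t^{\xi_0}(x-y)-e^{-iy\xi_0}G_t^{\xi_0}(x)|\lesssim t^{-1/3}\min(1,\rho|y|).
\]
With $l=2$, it bounds the rest of $G_t$ by $C(t\rho)^{-1/2}\lesssim t^{-1/3-1/9}$. Therefore
\[
G_t(x-y)=\sum_{\xi_0}e^{-iy\xi_0}G_t^{\xi_0}(x)+O\big(t^{-1/3-\kappa/9}\jb{y}^\kappa\big),
\]
and every term in this formula, including the error, is $O(t^{-1/3})$.

We multiply $d$ such formulas, sum against $h(y)$, and translate by $a$. This gives, in dimension $d$,
\[
\|U(t)h\|_\infty\lesssim t^{-d/3}\big(\|\widehat h\|_{L^\infty}+t^{-\kappa/9}\|h\|_{[a]}\big).
\]
For $d\ge3$ the results of section \ref{secnonlin} apply. Since $\gamma\le\kappa/9$, \eqref{ha} and \eqref{hinf} show that $\|U(t)h_a(t)\|_\infty\lesssim t^{-d/3}$. Summing against $u_0(a)$ proves \eqref{decay}.

\medskip\noindent{\it Failure in dimension two}:
For fixed $t$, $\e^{-1}u(t)\to G_t$ in $\ell^2$ as $\e\to0$. It therefore suffices to show that $t\|K*|G_t|^2\|_{L^\infty}$ is unbounded. We may assume $\lambda>0$. Then $K(x)\ge\lambda/(2|x|)$ outside a fixed ball, and this ball contributes $O(t\|G_t\|_\infty^2)=O(t^{-1/3})$. By lemma \ref{lin}(ii),
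\[
\liminf_{t\to\infty}\,t\,(K*|G_t|^2)(tv)\ge\frac\lambda2\int_{\T^2}\frac{d\sigma}{|v-\nabla\om(\sigma)|}.
\]
Take $v=\nabla\om(\sigma_0)$ at a point $\sigma_0$ where $\om_1''$ and $\om_2''$ both vanish. Then $|v-\nabla\om(\sigma)|\lesssim|\sigma-\sigma_0|^2$, and the integral diverges. \qed

\section{Proof of proposition \ref{prosix}}\label{secsix}

For $z\in\Z^d$ let $Q_z=R(z+[0,1)^d)$, and define
\[
\mathfrak m(t,R)=\Big(\sum_z\|G_t\|^6_{\ell^2(Q_z)}\Big)^{1/2}.
\]
The proposition follows from the two bounds
\begin{equation}\label{two}
\|\mathcal T[\one_a,\one_{a'},\one_0]\|_1\lesssim\|k\|_{C^d}\,\delta^{-d/2}\,\mathfrak m(t,R),\qquad\mathfrak m(t,R)\lesssim\delta^{\beta-d}.
\end{equation}

\medskip\noindent{\it Reduction to local masses}:
Normalize $\|k\|_{C^d}=1$, and let $B=k(\cdot/R)*\big(G_t(\cdot-a)\overline{G_t(\cdot-a')}\big)$. Write $\partial_j\om(D)$ as a finite sum $\sum_{n'}c_{n'}\tau_{n'}$. For any multiplication operator $F$,
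\[
[J_j,F\tau_n]=-n_jF\tau_n-t\sum_{n'}c_{n'}\big(F(\cdot+n')-F\big)\tau_{n+n'}.
\]
Since $J_jG_t=0$, it follows that $J_j^d(BG_t)$ is a bounded linear combination of terms $t^lB_l\,\tau_nG_t$. Here $0\le l\le d$, $|n|\lesssim1$, and $B_l$ is an $l$-fold difference of $B$ with bounded steps.

Let $Q_z^*$ be a fixed dilate of $Q_z$. On $Q_z$,
\[
|B_l|\lesssim R^{-l}\,\|G_t\|_{\ell^2(Q_z^*-a)}\,\|G_t\|_{\ell^2(Q_z^*-a')}.
\]
H\"older's inequality in $z$ now gives
\[
\|BG_t\|_2\lesssim\mathfrak m(t,R),\qquad\|J_j^d(BG_t)\|_2\lesssim\delta^{-d}\,\mathfrak m(t,R).
\]
The first bound in \eqref{two} follows from \eqref{CS} with $S=1/\delta$ and $y=0$.

\medskip\noindent{\it The range $R\le\sqrt t$}:
Here $t\le\delta^{-2}$. By H\"older's inequality on each cube, and since $\beta\le2d$,
\[
\mathfrak m(t,R)\lesssim R^d\|G_t\|_6^3\lesssim\delta^dt^{d-\beta/2}\le\delta^{\beta-d}.
\]

\medskip\noindent{\it The range $R\ge\sqrt t$}:
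Let $\mu_z$ be the measure of $\{\xi:\nabla\om(\xi)\in\delta(z+[0,1)^d)\}$. We claim that
\begin{equation}\label{classical}
\mathfrak m(t,R)\sim\|\mu\|_3^{3/2}.
\end{equation}
The right side depends only on $\delta$. The claim therefore gives $\mathfrak m(t,R)\sim\mathfrak m(\delta^{-2},\delta^{-1})$, and the previous step completes the proof of \eqref{two}.

To prove \eqref{classical}, choose $0\le\psi\in C_c^\infty(\R^d)$, positive on $[0,1]^d$, whose integer translates sum to one. Put
\[
\psi_z(\xi)=\psi\big(\nabla\om(\xi)/\delta-z\big),\qquad g_z=\psi_z(D)G_t.
\]
The support of $\psi_z$ has measure at most $\mu_z^*:=\sum_{|z'-z|\le C}\mu_{z'}$. The Fourier transform of $(x_j-Rz_j)^lg_z$ is
\[
e^{-it\om}\big(i\partial_j+t\partial_j\om-Rz_j\big)^l\psi_z.
\]
This is $O(R^l)$. Indeed, $|t\partial_j\om-Rz_j|\lesssim R$ on the support of $\psi_z$, all derivatives of $t\partial_j\om$ are $O(t)=O(R^2)$, and each derivative of $\psi_z$ costs $1/\delta\le R$. By Plancherel's identity,
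\[
\|g_z\|_{\ell^2(Q_{z'})}\lesssim\jb{z-z'}^{-d-1}(\mu_z^*)^{1/2}.
\]
Since $G_t=\sum_zg_z$, Young's inequality gives $\mathfrak m^{1/3}\lesssim\|\mu\|_3^{1/2}$. Conversely,
\[
\mu_z\lesssim\int\psi_z\,d\xi=\jb{g_z,G_t}\lesssim(\mu_z^*)^{1/2}\sum_{z'}\jb{z-z'}^{-d-1}\|G_t\|_{\ell^2(Q_{z'})}.
\]
Taking $\ell^3$ norms gives $\|\mu\|_3\lesssim\|\mu\|_3^{1/2}\mathfrak m^{1/3}$. This proves \eqref{classical}. \qed

\section{Proof of theorem \ref{generic}}\label{secgen}

We begin with the mean value estimate.

\begin{lem}\label{mean}
Let $0<s<\frac12$. Let $E_s$ be the set of $(z_1,z_2,z_3,z_1',z_2',z_3')\in[-1,1]^{6d}$ such that
\[
\Big|\sum_{l=1}^3P(z_l)-\sum_{l=1}^3P(z_l')\Big|\le s
\]
for every monomial $P$ on $\R^d$ of degree at most three. Then $|E_s|\lesssim s^{3d-1/3}\log^2(1/s)$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$, and make the invertible linear change of variables
\[
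z_l=w+\operatorname{Re}(\zeta^lX),\qquad z_l'=w'+\operatorname{Re}(\zeta^lY),\qquad w,w'\in\R^d,\quad X,Y\in\C^d.
\]
All variables stay bounded. The linear monomials give $|w-w'|\lesssim s$, which contributes a factor $s^d$ to the measure. The centred moments of the two triples then also agree up to $O(s)$. Computing them gives, for all $j,k$,
\begin{equation}\label{moments}
|\operatorname{Re}(X_j\overline{X_k})-\operatorname{Re}(Y_j\overline{Y_k})|\lesssim s,\qquad|\operatorname{Re}X_j^3-\operatorname{Re}Y_j^3|\lesssim s.
\end{equation}
By symmetry, we may assume that $r=|X_1|$ is the largest of the numbers $|X_j|,|Y_j|$. The pairs $(X,Y)$ with $r\le\sqrt s$ have measure $O(s^{2d})$.

For $r>\sqrt s$, write $X_1=re^{i\phi}$, $Y_1=r'e^{i\phi'}$, and
\[
X_j=e^{i\phi}(p_j+iq_j),\qquad Y_j=e^{i\phi'}(p_j'+iq_j')\qquad(j\ge2).
\]
The quadratic conditions in \eqref{moments} give, in turn,
\[
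|r-r'|\lesssim s/r,\qquad|p-p'|\lesssim s/r,\qquad|q_jq_k-q_j'q_k'|\lesssim s.
\]
For fixed $r$, the first of these gives $\int r'dr'\lesssim s$. Since $|p|\lesssim r$, the second restricts $(p,p')$ to a set of measure $O(s^{d-1})$. The matrix $qq^T-q'q'^T$ is the symmetric part of $(q-q')(q+q')^T$, so the third implies $|q-q'|\,|q+q'|\lesssim s$. This restricts $(q,q')$ to a set of measure $O(s^{d-1}\log(1/s))$.

Finally, the cubic condition with $j=1$ gives $|\cos3\phi-\cos3\phi'|\lesssim s/r^3$. The function $|\cos3\phi-\cos3\phi'|^{-2/3}$ is integrable, as one sees by writing the difference as a product of two sines. Hence $(\phi,\phi')$ lies in a set of measure $O(s^{2/3}r^{-2})$. The pairs $(X,Y)$ with $r>\sqrt s$ thus have measure at most
\[
Cs^{2d-1}\log(1/s)\int_{\sqrt s}^Cs^{2/3}r^{-2}\,r\,dr\lesssim s^{2d-1/3}\log^2(1/s).\qedhere
\]
\end{proof}

\noindent{\it Average over the coefficients}:
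At each point of $\{0,\pi\}^d$, $\det\nabla^2\om$ is a nonzero polynomial in $b$. Up to a null set, $\R^\Lambda$ is therefore covered by countably many compact boxes on which these determinants do not vanish. Fix one such box $\mathcal B$, and fix $0<\beta<2d-\frac13$. We show that
\begin{equation}\label{average}
\int_{\mathcal B}\|G_t\|_6^6\,db\lesssim t^{-\beta}\qquad(t\ge1).
\end{equation}
For large $C$, the region $|x|\ge Ct$ is negligible by integration by parts. It is thus enough to prove
\begin{equation}\label{patch}
\sup_x\int_{\mathcal B}|\chi(D)G_t(x)|^6\,db\lesssim t^{-\beta-d}
\end{equation}
for smooth $\chi$ supported near an arbitrary point $\xi^0\in\T^d$. If $\xi^0\in\{0,\pi\}^d$, nondegenerate stationary phase gives $|\chi(D)G_t|\lesssim t^{-d/2}$, which suffices.

Otherwise $\sin\xi_k^0\ne0$ for some $k$. Let $e_j$ be the standard basis. Put $n_j=e_j$ if $\sin\xi_j^0\neq0$, and $n_j=e_j+e_k$ if $\sin\xi_j^0=0$. The $n_j$ form a basis, and $\sin(n_j\cdot\xi^0)\ne0$ for every $j$. Hence
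\[
z(\xi)=\big(\cos(n_1\cdot\xi),\dots,\cos(n_d\cdot\xi)\big)
\]
is a system of coordinates near $\xi^0$. Every polynomial of degree at most three in $z$ is a linear combination of the functions $\cos(n\cdot\xi)$, $n\in\Lambda$.

We expand the sixth power in \eqref{patch} and integrate against a Gaussian in $b$. With
\[
\Sigma_n=\sum_{l=1}^3\big(\cos(n\cdot\xi_l)-\cos(n\cdot\xi_l')\big),
\]
this gives
\[
\int_{\R^\Lambda}|\chi(D)G_t(x)|^6e^{-|b|^2/2}\,db\lesssim\int_{(\operatorname{supp}\chi)^6}e^{-t^2|\Sigma|^2/2}\,d\xi\,d\xi'.
\]
In the coordinates $z$, the set $\{|\Sigma|\le s\}$ is contained in $E_{Cs}$. By lemma \ref{mean}, its measure is $O(s^{\beta+d})$ for all $s>0$. This proves \eqref{patch}, and hence \eqref{average}.

Let $I(t)=\|G_t\|_6^6$. We apply \eqref{average} with a slightly larger exponent and sum over dyadic times. For almost every $b$ we obtain
\begin{equation}\label{timeav}
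\frac1T\int_T^{2T}I(t)\,dt\le C(b)\,T^{-\beta},\qquad T=1,2,4,\dots
\end{equation}

\medskip\noindent{\it Removal of the time average}:
Fix such a $b$. By Plancherel's identity, $I(t)=\int_{\T^{5d}}e^{it\Phi}$, where
\[
\Phi=\om(\xi_1)+\om(\xi_2)+\om(\xi_3)-\om(\xi_4)-\om(\xi_5)-\om(\xi_1+\xi_2+\xi_3-\xi_4-\xi_5).
\]
This phase is real analytic, and by \eqref{timeav} it is not constant.

We use the expansion theorem for analytic phases \cite[Theorem 6.3]{AGV}. If a smooth amplitude is supported close enough to a critical point $\xi^*$ of $\Phi$, the corresponding oscillatory integral has an asymptotic expansion in terms $e^{it\Phi(\xi^*)}t^{-\sigma}(\log t)^l$. The integers $l\ge0$ are bounded, and $\sigma$ runs through finitely many arithmetic progressions of positive rationals.

By a finite partition of unity, either $I$ decays faster than every power, or
\[
I(t)=t^{-\sigma}(\log t)^l\big(H(t)+o(1)\big),
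\]
where $H$ is a nonzero finite linear combination of exponentials with real frequencies. In the second case $H$ is bounded, and the mean of $|H|^2$ over $[T,2T]$ has a positive limit. The mean of $|H|$ is therefore bounded below for large $T$. Since $I\ge0$, \eqref{timeav} forces $T^{-\sigma}(\log T)^l\lesssim T^{-\beta}$.

In both cases $I(t)\lesssim t^{-\beta}$. Letting $\beta$ increase to $2d-\frac13$ along a sequence proves the first assertion. The second follows because $2d-\frac13>\frac{3d}2+1$ for $d\ge3$. \qed

\end{document}
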